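\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Cancap}{\operatorname{cap}_{0,\infty}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Algebraic units of prescribed degree]{Algebraic integers and units of prescribed degree, trace and distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp finite-degree form of Smith's theorem. On a real interval of length greater than four, the distributions of conjugates of algebraic integers of degree $n$ lie at Hausdorff distance of exact order $(\log n)/n$ from the set of measures satisfying Smyth's inequalities. The upper bound also holds for units. It follows that the least trace of a totally positive algebraic integer, or unit, of degree $n$ is $\lambda n+O(\log n)$, where $\lambda$ is the Schur--Siegel--Smyth constant. The main tool is a polynomial bound for the covering radius of a weighted lattice of integer polynomials. We also prove Lehmer's conjecture, with the exact order of the least height, for almost every curve in a family of Jordan curves of capacity one.
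\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This article determines how closely the conjugates of an algebraic integer of a given degree can follow a prescribed distribution. The limiting theory is well understood. Near a compact set of logarithmic capacity one, only one limit distribution is possible, by the theorems of Bilu \cite{Bilu} and Rumely \cite{Rumely}. Levenberg and Londhe \cite{LL} proved the analogue for algebraic units, in which logarithmic capacity is replaced by Cantor's capacity $\Cancap$ with respect to $0$ and $\infty$ \cite{Cantor}. On larger sets many distributions occur, and they were identified by Smith \cite{Smith}.

Call a finite positive measure $\mu$ with compact support in $\R$ \emph{arithmetic} if it satisfies Smyth's inequalities \cite{Smyth},
\[
m_\mu(Q):=\int\log|Q|\,d\mu\ge0\qquad\text{for all nonzero }Q\in\Z[x].
\]
For a compact interval $J$, let $\A(J)$ be the set of arithmetic probability measures on $J$. If $J\subset(0,\infty)$, let $\A^\times(J)$ consist of those with $m_\mu(x)=0$. Write $\nu_\alpha$ for the uniform probability measure on the conjugates of $\alpha$, and $\nu_P$ for the normalized zero measure of a polynomial $P$. Smith proved that if $J$ has length greater than $4$, then $\A(J)$ is the set of weak* limits of $\nu_\alpha$ along sequences of distinct algebraic integers with all conjugates in $J$. Orloski and Sardari \cite{OS1} extended this to the plane. Qu and Yang \cite{QY} extended it to integral points on curves, and in particular to units.

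We measure the approximation by the \emph{L\'evy distance} $d_L(\mu,\nu)$, the infimum of those $\varepsilon$ for which
\[
\mu(-\infty,x-\varepsilon]-\varepsilon\le\nu(-\infty,x]\le\mu(-\infty,x+\varepsilon]+\varepsilon\qquad\text{for all }x.
\]

\begin{theorem}\label{T:main}
Let $J$ be a compact interval of length greater than $4$. There is an effective constant $C=C(J)$ such that the following hold for every $n\ge C$. Here $\alpha$ denotes an algebraic integer of degree $n$ with all conjugates in $J$.
\begin{enumerate}
\item[(a)] For every $\mu\in\A(J)$ there is an $\alpha$ with $d_L(\nu_\alpha,\mu)\le C(\log n)/n$.
\item[(b)] For every $\alpha$ there is a $\mu\in\A(J)$ with $d_L(\nu_\alpha,\mu)\le C(\log n)/n$.
\item[(c)] There is a $\mu\in\A(J)$, depending on $n$, such that $d_L(\nu_\alpha,\mu)\ge(\log n)/(Cn)$ for every $\alpha$.
\end{enumerate}
If $J\subset(0,\infty)$ and $\Cancap(J)>1$, then {\rm(a)} and {\rm(b)} also hold with algebraic units in place of algebraic integers and $\A^\times(J)$ in place of $\A(J)$.
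\end{theorem}

No regularity of $\mu$ is assumed, and $C$ does not depend on $\mu$. The strongest earlier quantitative statement known to us is in \cite[Section 1.2]{OS1}. It concerns a fixed H\"older measure and gives polynomials of weighted norm at most $\exp(n^{1-\delta})$, with $\delta$ depending on the H\"older exponent. In our construction the corresponding loss is a power of $n$.

\medskip
\noindent{\bf Schur--Siegel--Smyth trace problem:} Let $\lambda$ be the lower limit of $\tr(\alpha)/\deg\alpha$ over the totally positive algebraic integers $\alpha$. Smith showed that $\lambda<2$. The current bounds are $1.80220\le\lambda\le1.8216$ \cite{OSS,NG,OS2}. Levenberg and Londhe suggested that $\lambda$ is attained along a sequence of units, and Qu and Yang confirmed this. These results concern the limit. The next theorem decides which traces occur in each degree, apart from $O(\log n)$ values around $\lambda n$.

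\begin{theorem}\label{T:trace}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] If $P\in\Z[x]$ is monic of degree $n$ and its zeros are simple and nonnegative, then their sum is at least $\lambda n-28\log n$.
\item[(b)] For each $A>\lambda$ there is an effective constant $C=C(A)$ such that every integer $t$ with
\[
\lambda n+C\log n\le t\le An
\]
is the trace of at least $n^n$ pairwise non-conjugate totally positive algebraic units of degree $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:trace}
The least trace of a totally positive algebraic integer of degree $n$ is $\lambda n+O(\log n)$, and the same holds for units. For each $\varepsilon>0$, only $O_\varepsilon(\log n)$ conjugacy classes of totally positive algebraic integers of degree at most $n$ satisfy $\tr(\alpha)\le\lambda\deg\alpha-\varepsilon$.
\end{corollary}

To our knowledge, no error term better than $o(n)$ was available for the least trace. Whether infinitely many $\alpha$ satisfy $\tr(\alpha)<\lambda\deg\alpha$ is not known \cite{QY}.

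\medskip
\noindent{\bf Lehmer's problem:} The order $(\log n)/n$ also appears for a fixed set. Let $K\subset\C\setminus\{0\}$ be compact with $\Cancap(K)=1$, and let $\alpha\ne0$ have minimal polynomial $a_0x^n+\dots+a_n$ over $\Z$ and conjugates $\alpha_i$. The height used in \cite{LL} is
\[
h_K(\alpha)=\frac1n\Big(\log|a_0a_n|+\sum_i\big[g_K(\alpha_i,0)+g_K(\alpha_i,\infty)\big]\Big),
\]
where $g_K$ is the Green's function. For the unit circle this is twice the Weil height. Lehmer's conjecture for $K$ asserts that $h_K(\alpha)\deg\alpha$ is either zero or bounded away from zero. See \cite{Pritsker2} for the corresponding question on lemniscates. We do not know of any set for which the conjecture has been established.

Give $\Omega=\prod_{j\ge1}[-j^{-8/5},j^{-8/5}]$ the product of the uniform probability measures. For $c\in\Omega$ put
\[
\psi_c(w)=w\Big(1+\sum_{j\ge1}c_jw^{-j}\Big),\qquad K_c=\psi_c(\{|w|=1\}).
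\]
Let $\Omega_0$ be the set of $c$ such that $|\psi_c(w)-w|\le1/2$ and $|\psi_c'(w)-1|\le1/2$ for $|w|>1$. We will see that $\Omega_0$ has positive measure, and that for $c\in\Omega_0$ the set $K_c$ is a Jordan curve with $\operatorname{cap}(K_c)=\Cancap(K_c)=1$.

\begin{theorem}\label{T:lehmer}
For almost every $c\in\Omega_0$, as $n\to\infty$,
\[
\Big(\frac18-o(1)\Big)\frac{\log n}{n}\le\min_{\deg\alpha=n}h_{K_c}(\alpha)\le(4+o(1))\frac{\log n}{n},
\]
and units satisfying the upper bound exist. In particular, Lehmer's conjecture holds for $K_c$. Moreover, the closed region bounded by $K_c$ contains only finitely many complete sets of conjugate algebraic integers.
\end{theorem}

By the Fekete--Szeg\H{o} theorem, every neighborhood of that region contains infinitely many such sets. Theorem~\ref{T:lehmer} says nothing about the circle, or about any explicitly given curve. We also do not determine $\lambda$, and we leave the following open.

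\begin{question}
Does the least trace in degree $n$ exceed $\lambda n$ by at least a positive multiple of $\log n$ for all large $n$?
\end{question}

We briefly describe the method. Like Smith, we round a real polynomial to an integer polynomial, using a lattice weighted by the potential of $\mu$. Both \cite{Smith} and \cite{OS1} start from Minkowski's theorems on this lattice. We work instead with the dual lattice. A dual vector is an integer-valued linear form on polynomials. We show that one of the Hankel determinants of this form, twisted by $\prod_k(x-t_k)$, factors as $c\prod_kG(t_k)$ with $G\in\Z[x]$. Smyth's inequality for the single polynomial $G$ then prevents the dual vector from being short. The use of duality and Hankel matrices to construct algebraic integers goes back, in bounded degree, to Davenport and Schmidt \cite{DS} and to Roy and Waldschmidt \cite{RW}. We correct the remaining $O(\log n)$ coefficients by a variant of Robinson's method \cite{Rob1,Rob2}. Theorem~\ref{T:main}(c) and Theorem~\ref{T:lehmer} come from an averaging argument of Minkowski--Hlawka type.

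\medskip
\noindent{\bf Outline of the paper:} Section~\ref{S:prelim} contains the potential theory we need, and Section~\ref{S:lattice} the bound for the covering radius. Theorems~\ref{T:main}, \ref{T:trace} and~\ref{T:lehmer} are proved in Sections~\ref{S:main}, \ref{S:trace} and~\ref{S:lehmer}, respectively.

\section{Potential theory on an interval}\label{S:prelim}

For a compactly supported measure $\mu$, put
\[
u_\mu(x)=\int\log|x-y|\,d\mu(y),\qquad\E(\mu)=\int u_\mu\,d\mu.
\]
These are the negatives of the usual potential and energy. If $Q$ has leading coefficient $a_0$ and zeros $\beta$, then
\begin{equation}\label{E:mahler}
m_\mu(Q)=\mu(\C)\log|a_0|+\sum_\beta u_\mu(\beta).
\end{equation}

\begin{result}[{\cite[Chapter I]{Landkof}}]\label{R:energy}
Let $\tau$ be the difference of two compactly supported positive measures of equal mass with continuous potentials. Then $\E(\tau)=-\frac1{2\pi}\int_\C|\nabla u_\tau|^2\le0$.
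\end{result}

In Sections~\ref{S:prelim}--\ref{S:main}, $J=[a,b]$ has length $|J|>4$. The positive constants $C,c$ and all implied constants depend only on $J$, and may change from line to line. For probability measures on $J$, integration by parts gives
\begin{equation}\label{E:lip}
\Big|\int f\,d\mu-\int f\,d\nu\Big|\le(2+|J|)\operatorname{Lip}(f)\,d_L(\mu,\nu).
\end{equation}

\subsection{Harmonic measures}
Put $x_0=(a+b)/2$ and $\rho=|J|/4>1$. For $x\in\C$, let $z=z(x)$ be a solution of
\[
x=x_0+\rho(z+1/z),\qquad|z|\le1.
\]
If $z=z(x)$ and $\zeta=z(y)$, then
\begin{equation}\label{E:factor}
x-y=\frac\rho z\,(1-\zeta z)(1-z/\zeta).
\end{equation}
For $|\zeta|<1$, let $\pi_\zeta=\pi_{\bar\zeta}$ be the image on $J$ of the Poisson measure of the unit circle at $\zeta$. By \eqref{E:factor},
\begin{equation}\label{E:poisson}
u_{\pi_\zeta}(x)=\log\frac\rho{|z|}+\log|1-\zeta z|+\log|1-\bar\zeta z|,\qquad\int x\,d\pi_\zeta=x_0+2\rho\re\zeta.
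\end{equation}
The equilibrium measure of $J$ is $\omega=\pi_0$. It satisfies $\omega(I)\le|I|^{1/2}$ for every interval $I$, and
\begin{equation}\label{E:omega}
m_\omega(Q)\ge\deg Q\cdot\log\rho\qquad(0\ne Q\in\Z[x]).
\end{equation}

\begin{lemma}\label{L:sweep}
Let $\zeta=z(y)$ and $0<r\le1$, with $|r\zeta|<1$. Then for all $x\in\C$,
\[
u_{\pi_{r\zeta}}(x)\ge\log|x-y|+\log|r\zeta|\qquad\text{and}\qquad u_{\pi_{r\zeta}}(x)\ge2\log(1-r).
\]
In particular, $m_{\pi_{r\zeta}}(Q)\ge\log|Q(y)|+\deg Q\cdot\log|r\zeta|$.
\end{lemma}

\begin{proof}
For $|t|\le1$ we have $|1-rt|\ge\sqrt r\,|1-t|$ and $|1-rt|\ge1-r$. Also $|\zeta-z|\le|1-\bar\zeta z|$. Now compare \eqref{E:factor} with \eqref{E:poisson}, and use \eqref{E:mahler}.
\end{proof}

\subsection{The capacity with respect to $0$ and $\infty$}\label{SS:cantor}
Suppose $a>0$. Write $z_0=z(0)=-e^{-g}$, so that $g=g_J(0,\infty)>0$. The capacity of $1/J$ is
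\[
\rho_0=\frac{\rho}{ab}=\frac1{4\rho\sinh^2g}.
\]
By definition, $-\log\Cancap(J)$ is the game-theoretic value of the symmetric $2\times2$ matrix with diagonal entries $-\log\rho_0,-\log\rho$ and off-diagonal entry $g$. It follows (see \cite[Section 2]{LL}) that $\Cancap(J)>1$ exactly when there are $s_1,s_2>0$ with $s_1+s_2=1$ and
\begin{equation}\label{E:cantor}
s_1\log\rho_0-s_2g=s_2\log\rho-s_1g=:\gamma>0.
\end{equation}
In that case $s_1/s_2=(\log\rho+g)/(\log\rho_0+g)$. Condition \eqref{E:cantor} can be met if $\log\rho\cdot\log\rho_0>g^2$.

Put $\omega^0=\pi_{z_0}$. By \eqref{E:poisson} and Lemma~\ref{L:sweep},
\begin{equation}\label{E:omega0}
\begin{gathered}
m_\omega(x)=\log\rho+g,\qquad m_{\omega^0}(x)=-\log\rho_0-g,\\
m_{\omega^0}(Q)\ge-g\deg Q\qquad(Q\in\Z[x],\ Q(0)\ne0).
\end{gathered}
\end{equation}
Thus, when \eqref{E:cantor} holds, $\omega^\times:=s_1\omega^0+s_2\omega$ satisfies
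\begin{equation}\label{E:omegatimes}
m_{\omega^\times}(x)=0,\qquad m_{\omega^\times}(Q)\ge\gamma\deg Q\qquad(Q\in\Z[x],\ Q(0)\ne0).
\end{equation}
In particular, $\omega^\times\in\A^\times(J)$.

\subsection{Smoothing}
Let $n\ge2$ and $r=1-n^{-2}$. For a probability measure $\mu$ on $J$, put $\mu^{(n)}=\int\pi_{rz(y)}\,d\mu(y)$. The Poisson kernel at radius $r$ is at most $2n^2$, and it has mass $O(1/n)$ outside an arc of length $1/n$. Hence
\begin{equation}\label{E:smooth}
\mu^{(n)}\le2n^2\omega,\qquad d_L(\mu^{(n)},\mu)=O(1/n).
\end{equation}

\begin{lemma}\label{L:smooth}
For $n$ large and $\mu\in\A(J)$, there is $\mu'\in\A(J)$ with $\mu'\le2n^2\omega$ and $d_L(\mu',\mu)=O(1/n)$.
\end{lemma}

\begin{proof}
Lemma~\ref{L:sweep} gives $m_{\mu^{(n)}}(Q)\ge\deg Q\cdot\log r$. By \eqref{E:omega}, we may take $\mu'=(1-\frac1n)\mu^{(n)}+\frac1n\omega$.
\end{proof}

\begin{lemma}\label{L:converse}
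Let $P\in\Z[x]$ be monic of degree $n\ge2$, with simple real zeros $\alpha_i$. Put $\zeta_i=z(\alpha_i)$ and $\sigma=\sum_i\pi_{r\zeta_i}$. Then for all nonzero $Q\in\Z[x]$,
\[
m_\sigma(Q)\ge\Big(\sum_i\log|\zeta_i|-5\log n\Big)\deg Q.
\]
\end{lemma}

\begin{proof}
We may assume that $Q$ is irreducible and nonconstant. If $Q\nmid P$, Lemma~\ref{L:sweep} gives
\[
m_\sigma(Q)\ge\log|\operatorname{Res}(P,Q)|+\deg Q\sum_i\log|r\zeta_i|.
\]
If $Q\mid P$, let $\alpha_j$ be a zero of $Q$. Use the second inequality of Lemma~\ref{L:sweep} for $i=j$ and the first for $i\ne j$, to get
\[
u_\sigma(\alpha_j)\ge\log|P'(\alpha_j)|+\sum_i\log|r\zeta_i|-4\log n.
\]
Summing over the zeros of $Q$ produces $\log|\operatorname{Res}(Q,P')|$. In each case the resultant is a nonzero integer, and $n\log r\ge-\log n$.
\end{proof}

\section{The lattice of polynomials with integer coefficients}\label{S:lattice}

Fix $\mu\in\A(J)$ with $\mu\le M\omega$ for some $M\ge1$, and fix an integer $N\ge2$. Put $X=MN$ and $u=u_\mu$. For $0<t<1$, let $q(t)$ be the least $x$ with $\mu[a,x]=t$. Define
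\begin{equation}\label{E:nodes}
y_i=q\Big(\frac{i-1/2}N\Big)\quad(1\le i\le N),\qquad F(x)=\prod_{i=1}^N(x-y_i).
\end{equation}
Since $\mu(I)\le M|I|^{1/2}$, the $y_i$ are at distance at least $X^{-2}$ from one another and at least $(2X)^{-2}$ from $a$ and $b$. For a polynomial $V$ of degree less than $N$, the residues of $V/F$ are the numbers $V(y_i)/F'(y_i)$. The following theorem is the key to the paper.

\begin{theorem}\label{T:lattice}
Every point of $\R^N$ is within Euclidean distance $X^C$ of the lattice
\[
\Lambda=\Big\{\big(V(y_i)/F'(y_i)\big)_{i=1}^N:\ V\in\Z[x],\ \deg V<N\Big\},
\]
where $C$ depends only on $J$.
\end{theorem}

We will deduce it from three lemmas and the following transference theorem.

\begin{result}[{\cite[Theorem 2.2]{Ban}}]\label{R:transfer}
The covering radius of a lattice of full rank in $\R^N$, multiplied by the length of a shortest nonzero vector of the dual lattice, is at most $N/2$.
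\end{result}

Put $\delta=X^{-2}$ and $u_\delta(x)=\int\log\max(|x-y|,\delta)\,d\mu(y)$. For $x\in J$,
\begin{equation}\label{E:trunc}
0\le u_\delta(x)-u(x)=\int_0^\delta\mu(x-t,x+t)\,\frac{dt}t\le\frac3N.
\end{equation}

\begin{lemma}\label{L:quantile}
For $1\le s\le N$ and $0<\theta<1$, let $S_\theta(x)=\prod_{k=1}^s\big(x-q(\frac{k-\theta}s)\big)$. Then
\[
|S_\theta(x)|\le X^Ce^{su(x)}\quad(x\in J),\qquad|F'(y_i)|\ge X^{-C}e^{Nu(y_i)}.
\]
\end{lemma}

\begin{proof}
For fixed $x\in J$, the function $f(t)=\log\max(|x-q(t)|,\delta)$ first decreases and then increases. Its total variation is therefore at most $2\log(|J|/\delta)=O(\log X)$. Its integral over $(0,1)$ is $u_\delta(x)$. Hence, by \eqref{E:trunc},
\[
\sum_kf\Big(\frac{k-\theta}s\Big)=su(x)+O(\log X).
\]
The left side is at least $\log|S_\theta(x)|$. For $s=N$, $\theta=1/2$ and $x=y_i$, it equals $\log|F'(y_i)|+\log\delta$.
\end{proof}

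The last assertion of the next lemma is known \cite{Smith,OS1}; we include its short proof.

\begin{lemma}\label{L:hodge}
For $x_1,\dots,x_d\in J$ with $d\le N$,
\[
\prod_{i\ne j}|x_i-x_j|\le X^{Cd}\exp\Big(2d\sum_iu(x_i)-d^2\E(\mu)\Big).
\]
Moreover, $\E(\mu)\ge0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the sum of the uniform probability measures on the circles $|x-x_i|=\delta$. Then
\[
\E(\sigma)\ge\sum_{i\ne j}\log|x_i-x_j|+d\log\delta,\qquad\int u\,d\sigma=\sum_iu_\delta(x_i).
\]
The first assertion follows from $\E(\sigma-d\mu)\le0$ and \eqref{E:trunc}.

The Gram determinant of $1,x,\dots,x^{N-1}$ in $L^2(e^{-2Nu}\mu)$ is
\[
\frac1{N!}\int\prod_{i\ne j}|x_i-x_j|\prod_ie^{-2Nu(x_i)}\,d\mu(x_i)\le X^{CN}e^{-N^2\E(\mu)}.
\]
By Minkowski's theorem, some nonzero $Q\in\Z[x]$ has $\|Q\|^2\le NX^Ce^{-N\E(\mu)}$ in this space. By Jensen's inequality,
\[
\|Q\|^2\ge\exp\big(2m_\mu(Q)-2N\E(\mu)\big)\ge e^{-2N\E(\mu)}.
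\]
Letting $N\to\infty$ with $M$ fixed gives $\E(\mu)\ge0$.
\end{proof}

\begin{lemma}\label{L:hankel}
Let $\ell$ be a nonzero linear form on the real polynomials of degree less than $N$, taking integer values on those with integer coefficients. Then there are integers $d\ge1$ and $s\ge0$ with $2d+s=N+1$, a nonzero integer $e$ and a nonzero $G\in\Z[x]$ such that
\[
\det\Big(\ell\Big(x^{i+j}\prod_{k=1}^s(x-t_k)\Big)\Big)_{0\le i,j<d}=e\prod_{k=1}^sG(t_k)
\]
identically in $t_1,\dots,t_s$.
\end{lemma}

\begin{proof}
For each $d\ge1$ with $s=N+1-2d\ge0$, denote the left side by $\Phi_d$. It is a symmetric polynomial with integer coefficients. We have $\Phi_1\ne0$, because the products of $N-1$ factors $x-t_k$ span the polynomials of degree less than $N$. Take the largest $d$ with $\Phi_d\ne0$. If $s\le1$ there is nothing to prove, so assume $s\ge2$. Then $\Phi_{d+1}=0$.

Fix $t_3,\dots,t_s$ and put $S=\prod_{k\ge3}(x-t_k)$. The matrix $H=(\ell(x^{i+j}S))_{0\le i,j\le d}$ has determinant $\Phi_{d+1}(t_3,\dots,t_s)=0$. So its matrix of cofactors $(H^*_{ij})$ has rank at most one. Let $Y(t)$ be the $d\times(d+1)$ matrix whose rows are the coefficient vectors of $x^i(x-t)$, $0\le i<d$. Deleting the column of $x^j$ leaves the determinant $(-t)^j$. By the Cauchy--Binet formula,
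\[
\Phi_d=\det\big(Y(t_1)\,H\,Y(t_2)^{T}\big)=\sum_{i,j}H^*_{ij}\,t_1^it_2^j,
\]
which is a function of $t_1$ times a function of $t_2$.

Hence the rational function $\partial_1\Phi_d/\Phi_d$ does not depend on $t_2$. By symmetry, it depends only on $t_1$. Specialize $t_2,\dots,t_s$ to integers at which $\Phi_d$ is a nonzero polynomial in $t_1$, and let $G$ be the primitive part of that polynomial. Then $\partial_k\Phi_d/\Phi_d=G'(t_k)/G(t_k)$ for every $k$. So $\Phi_d/\prod_kG(t_k)$ is constant, and it is an integer by Gauss's lemma.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:lattice}]
By Result~\ref{R:transfer}, it suffices to show that every nonzero vector $w$ of the dual lattice has $|w|\ge X^{-C}$. The form
\[
\ell(V)=\sum_{i=1}^Nw_i\,\frac{V(y_i)}{F'(y_i)}
\]
satisfies the hypotheses of Lemma~\ref{L:hankel}. Take $d,s,e,G$ from that lemma. If $s\ge1$, then
\[
\int_0^1\sum_{k=1}^s\log\Big|G\Big(q\Big(\frac{k-\theta}s\Big)\Big)\Big|\,d\theta=s\,m_\mu(G)\ge0.
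\]
So for some $\theta$, the polynomial $S=S_\theta$ satisfies $|\det(\ell(x^{i+j}S))_{0\le i,j<d}|\ge1$. If $s=0$, the same holds with $S=1$.

By the Cauchy--Binet formula, this determinant equals
\[
\sum_{\substack{I\subset\{1,\dots,N\}\\|I|=d}}\ \prod_{i\in I}\frac{w_iS(y_i)}{F'(y_i)}\prod_{\substack{i,j\in I\\i\ne j}}|y_i-y_j|.
\]
Since $s-N=1-2d$, Lemma~\ref{L:quantile} gives $|S(y_i)/F'(y_i)|\le X^Ce^{(1-2d)u(y_i)}$. By Lemma~\ref{L:hodge} and the bound $u\le\log|J|$ on $J$, each term is at most
\[
(|w|X^C)^d\exp\Big(\sum_{i\in I}u(y_i)\Big)\le(|w|X^C|J|)^d
\]
in absolute value. There are at most $N^d$ terms. Therefore $1\le N|w|X^C|J|$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

\subsection{The construction}
We treat two cases together. In the \emph{unit case}, $J\subset(0,\infty)$ satisfies \eqref{E:cantor} and $\mu\in\A^\times(J)$. In the \emph{integer case}, $\mu\in\A(J)$. Part (a) of Theorem~\ref{T:main} is contained in the following statement.

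\begin{proposition}\label{P:construct}
In either case, for each large $n$ there are an integer $N=n-O(\log n)$, with $N<n$, and a real number $\tau_n=O(\log n)$, both independent of $\mu$, with the following property. If $t$ is an integer with
\[
\Big|t-N\int x\,d\mu-\tau_n\Big|\le1,
\]
then there are at least $n^n$ monic irreducible $P\in\Z[x]$ of degree $n$ such that
\begin{itemize}
\item the zeros of $P$ lie in $J$ and have sum $t$;
\item $d_L(\nu_P,\mu)=O((\log n)/n)$;
\item $P(0)=(-1)^n$ in the unit case.
\end{itemize}
\end{proposition}

\begin{proof}
In the unit case put $B(z)=(z-z_0)/(1-z_0z)$. In the integer case put $s_1=0$, $s_2=1$, $g=0$, $\gamma=\log\rho$ and $B=1$, and ignore everything said below about the point $x=0$, $z=z_0$. Let
\[
k=\lceil C_2\log n\rceil,\qquad N=n-k,\qquad k_0=\lfloor s_1k\rfloor,\qquad k_1=k-k_0,
\]
where $C_2=C_2(J)$ is chosen in Step 4.

Half the elements of $\mathbb F_{2^n}$ have any given trace, and fewer than $2^{n/2+1}$ lie in proper subfields. So we can fix a monic $P_0\in\Z[x]$ of degree $n$ that is irreducible modulo $2$ and whose coefficient of $x^{n-1}$ is congruent to $t$. Its constant term is odd. We will construct $P\equiv P_0\pmod2$, which ensures irreducibility.

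\smallskip
\emph{Step 1: the main factor.} Take $\mu'$ from Lemma~\ref{L:smooth}, and form $y_i$, $F$ and $\Lambda$ from $\mu'$ as in Section~\ref{S:lattice}, with $M=2n^2$. There is a constant $C_1\ge2$, independent of $C_2$, such that $\Lambda$ has covering radius at most $n^{C_1}$ and the $y_i$ are at distance at least $n^{-C_1}$ from $a$ and $b$. The functions $x$ and, in the unit case, $\log x$ are monotone and Lipschitz on $J$. So \eqref{E:nodes} and \eqref{E:lip} give
\begin{equation}\label{E:sums}
\sum_iy_i=N\int x\,d\mu+O(1),\qquad\text{and in the unit case}\quad\sum_i\log y_i=O(1).
\end{equation}

\smallskip
\emph{Step 2: the extreme coefficients.} For $0\le l\le k$, put $j_l=\lfloor s_1l\rfloor$, $i_l=l-j_l$ and $\varphi_l=z^{i_l}B^{j_l}$. By \eqref{E:cantor},
\begin{equation}\label{E:path}
i_l\log\rho-j_lg=\gamma l+O(1),\qquad j_l\log\rho_0-i_lg=\gamma l+O(1).
\end{equation}
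We have $z\sim\rho/x$ and $B\to e^{-g}$ as $x\to\infty$, while $z\to-e^{-g}$ and $B\sim-\rho_0x$ as $x\to0$. Consequently
\begin{equation}\label{E:phi}
\varphi_l\sim e^{\gamma l+O(1)}x^{-i_l}\quad(x\to\infty),\qquad\varphi_l\sim(-1)^le^{\gamma l+O(1)}x^{j_l}\quad(x\to0).
\end{equation}
For real parameters $\beta_l$, consider
\[
h=\sum_{l<k}\beta_l\varphi_l,\qquad H=e^{\gamma k}\varphi_k^{-1}e^h,\qquad W=x^{k_0}F(x)H.
\]
As a function of $x$, $W$ has real expansions $\sum_{i\ge0}W_i^\infty x^{n-i}$ at $\infty$ and $\sum_{j\ge0}W_j^0x^j$ at $0$. By \eqref{E:sums} and \eqref{E:phi},
\begin{equation}\label{E:leading}
W_0^\infty=e^{h(0)+O(1)},\qquad W_0^0=(-1)^ne^{h(z_0)+O(1)}.
\end{equation}
Also $W_1^\infty/W_0^\infty=-\sum_iy_i-\tau_n+\rho h'(0)$. Here $\tau_n=O(k)$ is the contribution of $\varphi_k^{-1}$, and it depends only on $J$ and $k$.

Start with all $\beta_l=0$ and choose $\beta_0,\beta_1,\dots$ in turn. From $l$ to $l+1$, exactly one of the indices $i_l,j_l$ increases. If $i_l$ increases, we use $\beta_l$ to set $W_{i_l}^\infty$. If $j_l$ increases, we use it to set $W_{j_l}^0$. The later functions $\varphi_{l'}$ vanish to higher order at the point concerned, so they do not disturb this coefficient.

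At the appropriate steps we set
\[
W_0^\infty=1,\qquad W_1^\infty=-t,\qquad W_0^0=(-1)^n.
\]
At every other step we move the coefficient, by at most $1$, to an integer congruent modulo $2$ to the corresponding coefficient of $P_0$. By \eqref{E:phi}, such a step needs $\beta_l=O(e^{-\gamma l})$. The three special steps occur at bounded values of $l$. They need $\beta_l=O(1)$, by \eqref{E:leading}, \eqref{E:sums} and the hypothesis on $t$. Thus $\beta_l=O(e^{-\gamma l})$ for all $l$, and we have fixed $W_i^\infty$ for $i<k_1$ and $W_j^0$ for $j<k_0$.

\smallskip
\emph{Step 3: the auxiliary factor.} Choose $\eta=\eta(J)>0$ such that $|z|\le e^{\gamma/2}$ and $|B(z)|\le e^{\gamma/2}$ for $|z|\le1+\eta$. Then $h=O(1)$ on this disc. On its boundary $|B|\ge1$, so $|H|\le Ce^{\gamma k}(1+\eta)^{-k_1}$ there. Let $H_-$ be the sum of the principal parts of $H$ at $z=0$ and $z=z_0$. Then $H-H_-$ is the Cauchy integral of $H$ over $|z|=1+\eta$, so
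\begin{equation}\label{E:cauchy}
H-H_-=o(e^{\gamma k})\qquad\text{uniformly for }|z|\le1.
\end{equation}
For a real constant $\kappa$, put
\[
T=H_-(z)+H_-(1/z)+\kappa.
\]
This rational function is invariant under $z\mapsto1/z$. It is therefore a real Laurent polynomial in $x$, with poles of orders $k_1$ at $\infty$ and $k_0$ at $0$. Moreover, $T-H$ is holomorphic at $z=0$ and $z=z_0$.

It follows that the polynomial $R=x^{k_0}FT$ has the same coefficients of $x^i$ as $W$ for $i>N+k_0$ and for $i<k_0$. Choose $|\kappa|\le1$ so that the coefficient of $x^{N+k_0}$ is also an integer of the parity prescribed by $P_0$.

On $J$ we have $z=e^{i\theta}$ with $0\le\theta\le\pi$, and $T=2\re H+o(e^{\gamma k})$ by \eqref{E:cauchy}. Here $|H|\ge ce^{\gamma k}$, and $\arg H$ runs from $0$ to $-k\pi$ with derivative $O(k)$. So there are $0=\theta_0<\dots<\theta_k=\pi$ with $\arg H(e^{i\theta_l})=-l\pi$, and
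\[
(-1)^lT\ge ce^{\gamma k}\qquad\text{for }|\theta-\theta_l|\le c/k.
\]
Each of these ranges of $\theta$ corresponds to an interval in $J$ of length at least $c/k^2$. Such an interval contains a point at distance at least $n^{-2}$ from every $y_i$. We obtain points $b=\xi_0>\xi_1>\dots>\xi_k=a$ with
\begin{equation}\label{E:alternate}
(-1)^lT(\xi_l)\ge ce^{\gamma k},\qquad|\xi_l-y_i|\ge n^{-C_1}\quad\text{for all }i.
\end{equation}

\smallskip
\emph{Step 4: the middle coefficients.} Put $P=R+x^{k_0}V$, where $V$ is real of degree less than $N$. Then
\begin{equation}\label{E:partial}
\frac P{x^{k_0}F}=T+\sum_{i=1}^N\frac{v_i}{x-y_i},\qquad v_i=\frac{V(y_i)}{F'(y_i)}.
\end{equation}
The condition $P\in P_0+2\Z[x]$ says that $(v_i)$ lies in a certain coset of $2\Lambda$. By Step 1, this coset meets every closed cube of side $4n^{C_1}$. Put $\epsilon_i=(-1)^{l+1}$ when $\xi_{l+1}<y_i<\xi_l$. The box
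\[
0<\epsilon_iv_i\le n^{C_1+3}\qquad(1\le i\le N)
\]
contains at least $n^{2N}\ge n^n$ disjoint such cubes, and hence at least $n^n$ points of the coset. We check that each of these points gives a polynomial $P$ with the required properties.

At $\xi_l$, the sum in \eqref{E:partial} is at most $n^{2C_1+4}$ in absolute value. Take $C_2=(2C_1+5)/\gamma$. By \eqref{E:alternate}, the function \eqref{E:partial} then has sign $(-1)^l$ at $\xi_l$. Consider the interval $(\xi_{l+1},\xi_l)$, and let $\epsilon=(-1)^{l+1}$. The function has sign $\epsilon$ at the left endpoint and just to the right of each pole. It has sign $-\epsilon$ just to the left of each pole and at the right endpoint.

So $P$ has a zero in each of the $N+k=n$ open intervals into which the $\xi_l$ and the $y_i$ cut $J$, and these are all its zeros. The number of zeros up to $x$ differs from the number of $y_i\le x$ by at most $k+1$. Hence $d_L(\nu_P,\mu')=O(k/n)$, and the same bound holds for $d_L(\nu_P,\mu)$. Finally, Step 2 shows that $P$ is monic, that its zeros have sum $t$, and that $P(0)=(-1)^n$ in the unit case.
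\end{proof}

\subsection{The converse}
\begin{proof}[The proof of Theorem~\ref{T:main}(b)]
Apply Lemma~\ref{L:converse} to the minimal polynomial of $\alpha$. Here $|\zeta_i|=1$ and $\sigma=n\nu_\alpha^{(n)}$. By \eqref{E:omega}, the measure $\sigma+(5\log n/\log\rho)\,\omega$ is arithmetic. By \eqref{E:smooth}, its normalization is within $O((\log n)/n)$ of $\nu_\alpha$.

If $\alpha$ is a unit and \eqref{E:cantor} holds, then $m_\sigma(x)=O(1)$ by \eqref{E:lip} and \eqref{E:smooth}. By \eqref{E:omega0}, we can make $m_\sigma(x)$ zero by adding to $\sigma$ a bounded nonnegative multiple of $\omega$ or of $\omega^0$. By \eqref{E:omegatimes}, adding $C(\log n)\,\omega^\times$ then yields a multiple of a measure in $\A^\times(J)$.
\end{proof}

\subsection{Sharpness}
\begin{proof}[The proof of Theorem~\ref{T:main}(c)]
Let $m=\lfloor n^{1/3}\rfloor$ and $\rho_1=e^{1/m}$, and use the coordinate $v=(x-x_0)/\rho_1$. For large $n$, the interval $|v|\le2$ lies in $J$. Let $\mathsf T_j$ be the Chebyshev polynomial with $\mathsf T_j(2\cos\theta)=2\cos j\theta$.

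For $s$ in the cube $\mathcal Q=[0,1/3)^m$, define a probability measure on $\{v=2\cos\theta\}$ by
\[
d\mu_s=\Big(1+\frac1n\sum_{j=1}^mjs_j\cos j\theta\Big)\frac{d\theta}\pi,\qquad0\le\theta\le\pi.
\]
Then $n\int(\mathsf T_j/j)\,d\mu_s=s_j$. Write $v=z+1/z$ with $|z|\le1$. By \eqref{E:factor} for the smaller interval,
\[
u_{\mu_s}=\log\frac{\rho_1}{|z|}-\frac1n\re\sum_js_jz^j\ge\frac1m-\frac mn\ge0.
\]
So $\mu_s\in\A(J)$, by \eqref{E:mahler}.

For $P=x^n+a_1x^{n-1}+\dots\in\Z[x]$, let $t(P)\in\R^m$ have coordinates $t_j=n\int(\mathsf T_j/j)\,d\nu_P$. By Newton's identities, $t_j+\rho_1^{-j}a_j$ depends only on $a_1,\dots,a_{j-1}$. Since $\rho_1^{-j}>1/3$, the set $Z$ of all vectors $t(P)$ has at most one point in each translate of $\mathcal Q$.

Put $D=c_0\log n$ and $\varepsilon=D/n$, where $c_0$ is a small constant. We claim that there is a set $\mathcal S\subset\R^m$ with $\vol\mathcal S<3^{-m}$ such that
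\[
t(P)-s\in\mathcal S\quad\text{whenever the zeros of $P$ lie in $J$ and }d_L(\nu_P,\mu_s)<\varepsilon.
\]
Granting this, the set of $s\in\mathcal Q$ for which such a $P$ exists has volume at most
\[
\int_{\mathcal S}\#\big(Z\cap(p+\mathcal Q)\big)\,dp\le\vol\mathcal S<\vol\mathcal Q,
\]
and the theorem follows.

To prove the claim, put $p=t(P)-s$ and $p'_j=p_j-p_{j-2}$, with $p_0=p_{-1}=0$. The map $p\mapsto p'$ preserves volume. Let $\Delta(v)$ be the distribution function of $n(\nu_P-\mu_s)$. Integration by parts gives
\[
p'_j=-\int\Delta(v)\,\mathsf T_{j-1}(v)\,dv,
\]
with $\mathsf T_0$ replaced by $1$. We have $|\Delta(v)|\le D+n\mu_s[v-\varepsilon,v+\varepsilon]$, and we split the integral into three ranges.

For $|v|<2$, we have $|\Delta(v)|\sqrt{4-v^2}\le CD$. By Bessel's inequality in the variable $\theta$, this range contributes to $p'$ a vector of length at most $CD$.

For $2\le|v|\le2+\varepsilon$, we have $|\Delta|\le Cn\sqrt\varepsilon$. Also $|\mathsf T_{j-1}|\le C$, since $\varepsilon\le m^{-2}$. This range contributes a vector of length at most $Cn\varepsilon^{3/2}\sqrt m\le CD$.

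The contribution of $|v|>2+\varepsilon$ is determined by the zeros of $P$ in that range, and there are at most $2D$ of them. It is Lipschitz in each zero with constant $e^{Cm}$. Rounding these zeros to a grid of mesh $e^{-Cm}$ leaves at most $e^{CmD}$ possibilities, and changes the contribution by at most $2D$.

Hence $p'$ lies in a fixed union of $e^{CmD}$ balls of radius $CD$, with $C$ independent of $c_0$. This union has volume at most $(CDn^{Cc_0}/\sqrt m)^m$, which is less than $3^{-m}$ if $Cc_0<1/6$ and $n$ is large.
\end{proof}

\section{Proof of Theorem~\ref{T:trace}}\label{S:trace}

Let $\lambda^*$ be the minimum of $\int x\,d\mu$ over $\A([0,12])$, and let $\mu_*$ attain it. The minimum exists because $m_\mu(Q)$ is upper semicontinuous in $\mu$. Since $m_{\mu_*}(x)\ge0$, Jensen's inequality gives $\lambda^*\ge1$. Put
\[
\mathcal L(\sigma)=\int(x-\lambda^*)\,d\sigma.
\]
Then $\mathcal L(\mu_*)=0$, and $\mathcal L(\sigma)\ge0$ for every arithmetic measure $\sigma$ on $[0,12]$, of any mass. We prove the theorem with $\lambda^*$ in place of $\lambda$, and then check that $\lambda^*=\lambda$.

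\begin{proof}[The proof of Theorem~\ref{T:trace}(a)]
Apply Lemma~\ref{L:converse} with $J=[0,12]$, so that $x_0=6$ and $\rho=3$. Write $|\zeta_i|=e^{-r_i}$. Thus $r_i=0$ if $\alpha_i\le12$, and $\alpha_i=6+6\cosh r_i$ otherwise. By \eqref{E:omega}, the measure $\sigma+\kappa\omega$ is arithmetic for
\[
\kappa=\frac{\sum_ir_i+5\log n}{\log3}.
\]
By \eqref{E:poisson}, the mean of $\pi_{r\zeta_i}$ is at most $\alpha_i-6\sinh r_i+6n^{-2}$. Also $\mathcal L(\omega)\le5$. Therefore
\[
0\le\mathcal L(\sigma+\kappa\omega)\le\sum_i\alpha_i-\lambda^*n-6\sum_i\sinh r_i+\frac6n+5\kappa.
\]
Since $5r_i/\log3\le6\sinh r_i$, this gives
\[
\sum_i\alpha_i\ge\lambda^*n-\frac{25}{\log3}\log n-\frac6n\ge\lambda^*n-28\log n.\qedhere
\]
\end{proof}

For part (b) we need to know that $\mu_*$ is supported away from $0$ and satisfies the condition for units. The next lemma also gives another route to the theorem of Qu and Yang that units attain $\lambda$.

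\begin{lemma}\label{L:gap}
There is an effective $a>0$ such that $\mu_*\in\A^\times([a,12])$.
\end{lemma}

\begin{proof}
Use the notation of Section~\ref{SS:cantor} for $J=[a,12]$. As $a\to0$, we have $\rho\to3$, $g=O(\sqrt a)$ and $\log\rho_0=O(\log(1/a))$. The mean of $\omega^0$ is $2\rho\sinh g$, which tends to $0$. Put
\[
\chi=\omega^0+\frac g{\log\rho}\,\omega.
\]
By \eqref{E:omega} and \eqref{E:omega0}, $m_\chi(Q)\ge0$ for $Q\in\Z[x]$ with $Q(0)\ne0$, and $m_\chi(x)\ge-\log\rho_0$. Fix $a$ so small that
\[
\mathcal L(\chi)\le-\tfrac12,\qquad15g\log\rho_0\le1,\qquad2\rho\sinh g\le7g,\qquad\mathcal L(\omega)\le6\log\rho.
\]
If $m_{\mu_*}(x)>0$, then $\mu_*+\varepsilon\chi$ is arithmetic for small $\varepsilon>0$ and has $\mathcal L<0$, which is impossible. So $m_{\mu_*}(x)=0$, and in particular $\mu_*\{0\}=0$.

For $0<y<a$, write $z(y)=-e^{-s}$ with $0<s<g$, and put
\[
\sigma_y=\pi_{z(y)}+\frac s{\log\rho}\,\omega+30s\chi.
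\]
Lemma~\ref{L:sweep} and \eqref{E:omega} give $m_{\sigma_y}(Q)\ge\log|Q(y)|$ when $Q(0)\ne0$. For $Q=x$, equations \eqref{E:factor} and \eqref{E:poisson} give
\[
m_{\pi_{z(y)}}(x)=\log y-s+\log\frac{\sinh((g+s)/2)}{\sinh((g-s)/2)}\ge\log y-s+\frac{2s}g.
\]
Hence $m_{\sigma_y}(x)\ge\log y+2s/g-30s\log\rho_0\ge\log y$. So $m_{\sigma_y}(Q)\ge\log|Q(y)|$ for all nonzero $Q\in\Z[x]$.

The mean of $\pi_{z(y)}$ is $y+2\rho\sinh s$. Therefore
\[
\mathcal L(\sigma_y)-\mathcal L(\delta_y)\le7s+6s-15s<0.
\]
Replacing the restriction of $\mu_*$ to $(0,a)$ by $\int_{(0,a)}\sigma_y\,d\mu_*(y)$ gives an arithmetic measure. This measure has $\mathcal L<0$ unless $\mu_*(0,a)=0$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:trace}(b)]
Let $A>\lambda^*$ and $J=[a,b]$ with $b=4A+12$. As $a\to0$, we have $g\to0$, $\rho_0\to\infty$ and $\rho\to b/4$. So \eqref{E:cantor} holds for small $a$, with $s_1\to0$, and the mean of $\omega^\times$ tends to $b/2$. Fix $a$ so small that this mean exceeds $A+1$ and that $\mu_*\in\A^\times(J)$. The convex combinations of $\mu_*$ and $\omega^\times$ lie in $\A^\times(J)$, and their means cover $[\lambda^*,A+1]$.

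Take $N$ and $\tau_n$ from Proposition~\ref{P:construct}. If $C$ and $n$ are large and $\lambda^*n+C\log n\le t\le An$, then $(t-\tau_n)/N\in[\lambda^*,A+1]$. The proposition, applied to a convex combination with this mean, gives the required units. After enlarging $C$, the range of $t$ is empty for the remaining $n\ge2$.

Only finitely many totally positive algebraic integers have bounded degree and bounded trace. So part (a) gives $\lambda\ge\lambda^*$, and part (b) gives $\lambda\le\lambda^*$.
\end{proof}

\begin{proof}[The proof of Corollary~\ref{C:trace}]
The first assertion is immediate. For the second, apply Theorem~\ref{T:trace}(a) to the product of the minimal polynomials of $m\ge2$ such classes. This gives $m\varepsilon\le28\log(mn)$, so $m=O_\varepsilon(\log n)$.
\end{proof}

\section{Proof of Theorem~\ref{T:lehmer}}\label{S:lehmer}

In this section $C$ denotes an absolute constant. We use the Salem--Zygmund inequality.

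\begin{result}[{\cite[Chapter 6]{Kahane}}]\label{R:SZ}
If $X_1,\dots,X_m$ are independent symmetric real random variables with $|X_j|\le b_j$ and $m\ge2$, then the expectation of $\sup_{|z|=1}|\sum_jX_jz^j|$ is at most $C(\log m\cdot\sum_jb_j^2)^{1/2}$.
\end{result}

By this result, the terms of $\psi_c'$ with $2^k\le j<2^{k+1}$ have expected supremum $O(\sqrt k\,2^{-k/10})$ on $|w|\ge1$. So for $j_0$ large, with probability at least $1/2$, the terms with $j>j_0$ contribute at most $1/4$ to each of $\psi_c$ and $\psi_c'$. Independently, $c_1,\dots,c_{j_0}$ are as small as we please with positive probability. Thus $\Omega_0$ has positive measure.

Let $c\in\Omega_0$, and write $\psi=\psi_c$ and $K=K_c$. Any two points $w,w'$ of $\{|w|\ge1\}$ can be joined in that set by a path of length at most $\frac\pi2|w-w'|$. Hence
\begin{equation}\label{E:bilip}
|\psi(w)-\psi(w')|\ge(1-\pi/4)|w-w'|.
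\end{equation}
So $K$ is a Jordan curve of logarithmic capacity $1$ with exterior conformal map $\psi$, and it surrounds $0$. The function $g=g_K(\cdot,\infty)$ equals $\log|\psi^{-1}|$ outside $K$ and $0$ elsewhere. It is $2$-Lipschitz, and it equals $u_\nu$, where $\nu$ is the equilibrium measure of $K$.

The conformal radius $r$ of the interior at $0$ is at most $1$, by the area theorem. Cantor's matrix for $K$ is diagonal with entries $\log r$ and $0$. Its value is $0$, so $\Cancap(K)=1$.

\begin{proof}[The proof of the upper bound]
The Faber polynomial of $K$ of degree $j\ge1$ is real and monic. On $K$ it is given by
\[
F_j(x)=\frac1{2\pi i}\int_{|w|=1+1/j}\frac{w^j\psi'(w)}{\psi(w)-x}\,dw.
\]
By \eqref{E:bilip}, $|F_j|\le Cj$ on $K$. Put $F_0=1$. Choose real $b_{n-1},\dots,b_0\in[-1,1]$ in turn so that $P=F_n+\sum_{j<n}b_jF_j$ has integer coefficients and is irreducible modulo $2$. Then $|P|\le Cn^2$ on and inside $K$, and $P(0)$ is odd.

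Replace $P$ by $P-P(0)+1$. A zero $\alpha$ of the new polynomial is a unit of degree $n$. Let $\nu^0$ be the harmonic measure of $K$ at $0$. The Poisson--Jensen formulas outside and inside $K$ give
\[
nh_K(\alpha)=\int\log|P|\,d\nu+\int\log|P|\,d\nu^0\le4\log n+C.\qedhere
\]
\end{proof}

For the lower bound, fix $0<\varepsilon<1/8$ and put
\[
M=n^{1/8-\varepsilon},\qquad m=\lfloor n^{5/8}\rfloor.
\]
Call an irreducible $P=a_0x^n+\dots+a_n\in\Z[x]$, with $a_0>0$ and zeros $\alpha_i$, \emph{small for $c$} if
\begin{equation}\label{E:small}
\log a_0+\sum_ig(\alpha_i)\le\log M.
\end{equation}
The left side is at most $nh_K(\alpha_1)$. To $P$ and $c$ we attach the power series
\[
\Psi(z)=z^nP(\psi_c(1/z))=a_0+\Psi_1z+\Psi_2z^2+\cdots.
\]
The first step of the next proof is the familiar estimate of the energy by the discriminant; compare \cite{Pritsker1}.

\begin{lemma}\label{L:volume}
For $n$ large and $1\le a_0\le M$, there is a set $\mathcal S\subset\R^m$, independent of $c$ and of volume at most $4^{-m}$, with the following property. If $c\in\Omega_0$ and $P$ has leading coefficient $a_0$ and is small for $c$, then $(\Psi_1,\dots,\Psi_m)\in\mathcal S$.
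\end{lemma}

\begin{proof}
Let $\sigma$ be the sum of the uniform probability measures on the circles $|x-\alpha_i|=1/n$. The discriminant of $P$ is a nonzero integer, so
\[
\E(\sigma)\ge-2n\log a_0-n\log n.
\]
Also $\int g\,d\sigma\le\sum_ig(\alpha_i)+2$ and $\E(\nu)=0$. By Result~\ref{R:energy} and \eqref{E:small},
\[
\frac1{2\pi}\int_\C|\nabla(u_\sigma-ng)|^2=2n\int g\,d\sigma-\E(\sigma)\le2n\log n.
\]
Write the harmonic extension of $u_\sigma(\psi(1/z))$ from the unit circle to the disc as $f_0+\re f(z)$, with $f=\sum_{j\ge1}f_jz^j$. The $f_j$ are real by symmetry, and $f_0=\int u_\sigma\,d\nu=\int g\,d\sigma$. Since $g=0$ on $K$, conformal invariance and Dirichlet's principle give
\[
\sum_{j\ge1}jf_j^2\le R^2,\qquad R:=2\sqrt{n\log n}.
\]
Moreover, $|P|\le a_0e^{u_\sigma}$. By the maximum principle, $|\Psi e^{-f}|\le a_0e^{f_0}\le e^2M$ in the disc.

Identify $\R^m$ with the real polynomials $\sum_{j=1}^mp_jz^j$. Let $\mathcal D$ be the ellipsoid $\sum_jjp_j^2\le R^2$, and let $\mathcal B$ be the unit ball of the supremum norm on the disc. Then
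\[
\vol\mathcal D\le(CR/m)^m,\qquad\vol\mathcal B\ge(C\sqrt{m\log m})^{-m}.
\]
The second bound holds because, by Result~\ref{R:SZ}, $\mathcal B$ contains at least half of a cube of side $1/(C\sqrt{m\log m})$. We have $\mathcal B\subset\mathcal D$, since $m\le R^2$. By comparison of volumes, $\mathcal D$ is covered by a fixed family of at most
\[
3^m\,\frac{\vol\mathcal D}{\vol\mathcal B}\le\Big(CR\sqrt{\frac{\log m}m}\Big)^m
\]
translates $p+\mathcal B$.

Choose $p$ in this family with $f^{\le m}-p\in\mathcal B$, where $f^{\le m}$ is the truncation of $f$ at degree $m$. Then
\[
\Psi\equiv e^p\,U\pmod{z^{m+1}},\qquad U=\Psi e^{-f}\,e^{f^{\le m}-p}.
\]
The function $U$ has real coefficients, $U(0)=a_0$, and $|U|\le e^3M$ in the disc. So its next $m$ coefficients lie in a Euclidean ball of volume at most $(CM/\sqrt m)^m$. Multiplication by $e^p$ acts on these coefficients by an affine map of determinant $1$. Let $\mathcal S$ be the union of the images of the ball over all $p$ in the family. Then
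\[
\vol\mathcal S\le\Big(\frac{CRM\sqrt{\log m}}m\Big)^m\le(Cn^{-\varepsilon}\log n)^m\le4^{-m}.\qedhere
\]
\end{proof}

\begin{proof}[The proof of the lower bound]
Since $\Psi=\sum_ia_iz^i(1+\sum_jc_jz^j)^{n-i}$, we have for $1\le j\le m$
\begin{equation}\label{E:triangular}
\Psi_j=a_j+na_0c_j+\big(\text{a polynomial in }a_0,\dots,a_{j-1},c_1,\dots,c_{j-1}\big).
\end{equation}
Fix $a_0$, and put $L_j=2na_0j^{-8/5}$. Then $L_j\ge1$ for $j\le m$. For each integer vector $(a_1,\dots,a_m)$, the random vector $(\Psi_1,\dots,\Psi_m)$ has constant density $\prod_jL_j^{-1}$ on its range, as $c$ runs over $\Omega$.

A given point of $\R^m$ lies in the range belonging to at most $\prod_j(L_j+1)$ integer vectors. Indeed, once $a_1,\dots,a_{j-1}$ are chosen, \eqref{E:triangular} determines $c_1,\dots,c_{j-1}$ and confines $a_j$ to an interval of length $L_j$. So the expected number of integer vectors for which $(\Psi_1,\dots,\Psi_m)\in\mathcal S$ is at most
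\[
\vol\mathcal S\cdot\prod_{j=1}^m\frac{L_j+1}{L_j}\le2^{-m}.
\]

Now sum over $a_0\le M$. By Lemma~\ref{L:volume}, the set of $c\in\Omega_0$ admitting a small polynomial of degree $n$ has measure at most $M2^{-m}$. This is summable in $n$. By the Borel--Cantelli lemma, almost every $c\in\Omega_0$ admits small polynomials in only finitely many degrees. Letting $\varepsilon\to0$ along a sequence gives the lower bound in Theorem~\ref{T:lehmer}.

The left side of \eqref{E:small} vanishes for an algebraic integer whose conjugates lie on or inside $K$. So there are only finitely many such integers. Finally, only finitely many $\alpha$ have bounded degree and bounded $h_K$. Together with the lower bound, this gives Lehmer's conjecture for $K$.
\end{proof}

\end{document}
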